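# Positive affine geometric crystals and their R-matrix quotients for every node of every untwisted type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy realized the quotient of a power of the one-row geometric crystal of type A by the R-matrix inside the unipotent loop group. We extend this to every untwisted affine type and every sequence of nodes. We construct the crystals and R-matrices uniformly and prove that they are subtraction-free. We also give a change of variables, subtraction-free in both directions, after which the R-matrices merely permute the spectral parameters.

## 1. Known results and what is new

Lam and Pylyavskyy [LP] treat the basic crystal $X_M$ of type $A_{n-1}^{(1)}$. They show that multiplying whirls identifies $X_M^m/S_m$ with a geometric crystal in the unipotent loop group, and that the matrix coefficients generate the invariant field. They suggest that there should be a version in other types. The best related results I know are these.

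* The polynomial invariants in the same case are determined in [BFPS, Appendix B, with Lam].
* Frieden [F] constructs positive geometric crystals and positive R-matrices for all nodes in type A.
* Outside type A, R-matrices are known for the first node in types $B_n^{(1)}$, $D_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$ [KOTY, KNO2].
* Kashiwara, Nakashima and Okado [KNO1] conjectured that every node carries a positive geometric crystal tropicalizing to a limit of perfect crystals. This has been studied case by case, for example in [KNO1, N, MN, IMP, MP].
* The preprint [C] concerns decorations in the cominuscule case. I have not seen its text, and claim no novelty for the existence of a decorated crystal at such nodes.

The theorem in §2 gives positive crystals, positive R-matrices and the quotient theorem for **all nodes of all untwisted types**, including $E_8^{(1)}$ and $F_4^{(1)}$, and for mixed products. It also linearizes the R-matrix action positively. The main difficulty is positivity.

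I do not treat twisted types or rings of polynomial invariants. I also do not identify the tropicalizations with Kirillov–Reshetikhin crystals, so the full conjecture of [KNO1] is not claimed.

Several ideas are borrowed. R-matrices arise from refactorization, as in [KOTY, LP, F]. Our varieties are Hecke modification spaces like those of Heinloth–Ngô–Yun, which Lam–Templier related to geometric crystals in the minuscule case. The pairs $(Q_i,R_i)$ below are the zastava coordinates of [FKMM], and their Hankel minors appear in [FKRD]. Lemma 5 is a form of the Cartan involution formula of [BDF]. Lemma 3(b) is analogous to Schrader and Shapiro's cluster Baxter operator.

## 2. Construction and main theorem

### Notation

Let $G$ be a pinned simple complex adjoint group with simply connected cover $\tilde G$. We use the standard notation $T,B,B_-,N,N_-,W$, and $x_i,y_i$ for $i\in I$. Put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $\bar s_i=x_i(-1)y_i(1)x_i(-1)$. Define $\bar w$ using reduced words. Choose signs $\sigma_i=\pm1$, $i\in I$, opposite at adjacent nodes.

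Let $\beta_0=\theta$ be the highest root. While $\beta_{p-1}$ is not simple, choose $j_p$ with $\langle\beta_{p-1}^\vee,\alpha_{j_p}\rangle=1$ and put $\beta_p=s_{j_p}\beta_{p-1}$. Thus $\beta_p^\vee=\beta_{p-1}^\vee-\alpha_{j_p}^\vee$, and the process ends at a simple root $\beta_J=\alpha_o$. Put $r_p=s_{j_1}\cdots s_{j_p}$ and $r=r_J$. The expression $s_\theta=rs_or^{-1}$ is reduced, by induction from $s_{\beta_p}\alpha_{j_p}=\alpha_{j_p}+\beta_p$. Define
$$x_0(a)=\bar r\,y_o(\sigma_oat)\,\bar r^{-1},\qquad y_0(a)=\bar r\,x_o(\sigma_oa/t)\,\bar r^{-1}.$$
Put $\hat I=I\cup\{0\}$ and $\alpha_0^\vee=-\theta^\vee$. For a word $\mathbf i$ in $\hat I$, write $x_{\mathbf i}(a)=x_{i_1}(a_1)x_{i_2}(a_2)\cdots$.

The unipotent loop group is $\widehat{\mathcal U}=\{g\in G(\mathbb C[[t]]):g(0)\in N\}$. Let
$$\mathcal U=\widehat{\mathcal U}\cap G(\mathbb C[t]),\qquad \mathcal B_-=\{g\in G(\mathbb C[[t^{-1}]]):g(\infty)\in B_-\}.$$
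We have $\mathcal B_-\cap\mathcal U=1$. The big cell $\mathcal B_-\mathcal U$ is open in $G(\mathbb C((t^{-1})))$, and its factorization is algebraic in families [Fa].

Let $\Omega$ be the abelian group of length-zero elements of the extended affine Weyl group. Each $\tau\in\Omega$ has a unique lift satisfying $\tau x_i(a)\tau^{-1}=x_{\tau(i)}(a)$ for all $i\in\hat I$. Indeed, using $T$ we can arrange that $\tau$ sends the sum of the Chevalley generators $E_i$ to $\sum_{i\in I}E_i+cE_0$. Kostant's top-degree invariant of this element is a nonzero constant times $ct$, so $c=1$. We always use these lifts.

### The crystals

Fix $\mathbf k=(k_1,\dots,k_m)\in I^m$ with $m\geq1$. Let $L\in(\mathbb C^*)^m$ be such that the points $z_j=\sigma_{k_j}/L_j$ are distinct. Put
$$\lambda=\sum_j\omega_{k_j}^\vee,\qquad \ell=\langle2\rho,\lambda\rangle,\qquad h=\prod_j\omega_{k_j}^\vee(1-\sigma_{k_j}L_jt)^{-1},$$
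and $P_i(t)=\prod_{k_j=i}(1-L_jt)$. Let $\tau\in\Omega$ be the element with $t^\lambda\tau\in W_{\rm aff}$. Define
$$X_{\mathbf k}(L)=\mathcal U h\,\mathcal U\cap\mathcal B_-\tau .$$
Its elements are rational loops, and they lie in $\widehat{\mathcal U}$ when expanded at $0$. Let $X_{\mathbf k}$ be the space of pairs $(L,g)$. Its image $Z_\lambda\subset\widehat{\mathcal U}$ depends only on $\lambda$.

Write $g=q\tau$ with $q\in\mathcal B_-$. For $i\in\hat I$, write the component of $q$ in the $i$-th rank-one Levi subgroup as
$$y_i(1/\varphi_i)\,\gamma=\gamma\,y_i(1/\varepsilon_i),\qquad\gamma\in T.$$
Define
$$e_i^c(g)=x_i\big((c-1)\varphi_i\big)\;g\;x_{\tau^{-1}(i)}\big((c^{-1}-1)\varepsilon_i\big),\qquad (q_1\tau_1)*(q_2\tau_2)=q_1q_2\tau_1\tau_2 .$$
Let $\chi_i$ be the additive character of $\widehat{\mathcal U}$ with $\chi_i(x_j(a))=\delta_{ij}a$, and put $\chi=\sum_{i\in\hat I}\chi_i$.

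A rational map is *positive* in given coordinates if its components are subtraction-free. A birational map is *bipositive* if it and its inverse are positive.

**Theorem.** For every $G$ and $\mathbf k$ the following hold.

**(A) Positive crystals.** These formulas make $X_{\mathbf k}$ a geometric crystal of the untwisted affine type of $G$. Fix a reduced word $\mathbf i$ for $t^\lambda\tau$. The condition $g\in\mathcal Uh\,x_{\mathbf i}(a)$ defines birational coordinates $(L_1,\dots,L_m;a_1,\dots,a_\ell)$. In these coordinates $\varepsilon_i$, $\varphi_i$, $(c,g)\mapsto e_i^cg$ and $\chi$ are positive. Changing $\mathbf i$ is bipositive. The function $\chi$ is a decoration, that is,
$$\chi(e_i^cg)=\chi(g)+(c-1)\varphi_i(g)+(c^{-1}-1)\varepsilon_i(g).$$

**(B) Products.** The map $*:X_{k_1}\times\dots\times X_{k_m}\dashrightarrow X_{\mathbf k}$ is a bipositive isomorphism of geometric crystals.

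**(C) R-matrices.** If $\sigma_kL\ne\sigma_lM$, there is a unique birational isomorphism of geometric crystals
$$R:X_k(L)\times X_l(M)\dashrightarrow X_l(M)\times X_k(L).$$
It is bipositive jointly in all variables, including $L$ and $M$. It satisfies the inversion and Yang–Baxter relations.

**(D) Quotient and linearization.** In the coordinates $(L;a)$ on $X_{k_1}\times\dots\times X_{k_m}$ supplied by (A) and (B), the R-matrices permute the $L_j$ and fix every $a_p$. The quotient crystal by the stabilizer $S_{\mathbf k}\subset S_m$ of $\mathbf k$ is $Z_\lambda\subset\widehat{\mathcal U}$. The invariant field is freely generated by $a_1,\dots,a_\ell$ and the nonconstant coefficients of the $P_i$. It is also generated by the coefficients of any one of the polynomial matrices $g^{(i)}$ defined in §3, where $g=g_1*\dots*g_m$.

**Example.** Take $G=PGL_n$, $\sigma_i=(-1)^{i-1}$ and $k=n-1$. Then $X_k$ is birationally the space of whirls $M(x)$, with $L=\prod_ix^{(i)}$. The operation $*$ is multiplication with the index shift of [LP], so (D) contains their quotient theorem. For $n=m=2$, in their notation,
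$$a_1=x_1^{(1)}+x_2^{(1)},\qquad a_2=\frac{x_1^{(1)}x_2^{(2)}}{a_1},\qquad\text{and conversely}\qquad x_2^{(1)}=\frac{a_1L_2}{L_2+a_1a_2}.$$

## 3. Charts and the crystal structure

For large $s$, let $K=\prod_jG(\mathbb C[t]/(t-z_j)^s)$. The $E_i$ generate $\mathfrak n+t\mathfrak g[t]$, which maps onto $\operatorname{Lie}K$ by the Chinese remainder theorem. So the group generated by the $x_i(a)$ maps onto $K$. Consequently
$$Y:=\mathcal Uh\,\mathcal U/\mathcal U$$
is the product over $j$ of the affine Grassmannian orbits of $(t-z_j)^{-\omega_{k_j}^\vee}$. It is $K$-homogeneous of dimension $\ell$.

The big cell identifies $X_{\mathbf k}(L)$ with an open subset of $Y$, and likewise with an open subset of $\mathcal U\backslash\mathcal Uh\,\mathcal U$. This holds in families over $L$ and gives our variety structure.

Every $W$-conjugate $\eta$ of $h$ lies in $\mathcal Uh\,\mathcal U$. It has the form $\eta_0t^{-\nu}$ with $\nu\in W\lambda$ and $\eta_0\in T(\mathbb C[[t^{-1}]])$.

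**Lemma 1.** Let $u=x_{\mathbf i}(a)$ with $a\in(\mathbb C^*)^\ell$.

1. If $\mathbf i$ is reduced for $\tau t^\nu$, there is a unique $g=u\eta n\in X_{\mathbf k}(L)$ with $n\in\mathcal U$. It satisfies $u\mathcal B_-=gt^\nu\mathcal B_-$. If $\eta=h$, then $n\in N[t]$.
2. If $\mathbf i$ is reduced for $t^\nu\tau$, there is a unique $g=n\eta u\in X_{\mathbf k}(L)$ with $n\in\mathcal U$. If $\eta=h$, then $n\in N_-[t]$.

Both maps $a\mapsto g$ are birational.

We call $a$ the *column parameters*, respectively *row parameters*, of $g$ at $\eta$.

*Proof.* In (1) we have $u\in\mathcal B_-\tau t^\nu\mathcal B_-$. The Bruhat normal form gives $u\eta_0=q\tau t^\nu n_1$ with $q\in\mathcal B_-$ and $n_1\in\mathcal B_-\cap t^{-\nu}\mathcal Ut^\nu$. Take $g=q\tau$ and $n=t^\nu n_1^{-1}t^{-\nu}$. Then $n\in\mathcal U\cap t^\nu\mathcal B_-t^{-\nu}$, which lies in $N[t]$ for dominant $\nu$.

The map $a\mapsto u\mathcal B_-$ is an open embedding into a Schubert cell, so $g$ determines $a$. Dimensions agree, which gives birationality. Part (2) is the mirror image. ∎

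Given $i\in\hat I$, choose $\nu\in W\lambda$ pairing positively with the finite part of $\alpha_{\tau^{-1}(i)}$. Then $\tau t^\nu$ has a reduced word starting with $i$. Lemma 1(1) gives $x_i(a_1)\mathcal B_-=qs_i\mathcal B_-$, that is, $\varphi_i=a_1$. So $\varphi_i$ and $\varepsilon_i$ are well-defined nonzero rational functions.

A $2\times2$ computation shows that $e_i^c$ preserves $X_{\mathbf k}(L)$ and sends $(\gamma,\varphi_i,\varepsilon_i)$ to $(\alpha_i^\vee(c)\gamma,\,c\varphi_i,\,c^{-1}\varepsilon_i)$.

For each finite-type Levi subgroup, its upper unipotent group acts on $Y$, and the map to the Levi component of $q$ is equivariant. This is a unipotent crystal, and unipotent crystals induce geometric crystals [BK, Theorem 3.8]. Applying this to rank-two Levi subgroups gives the Verma relations. Hence $X_{\mathbf k}$ is a geometric crystal.

**Exchange maps.** For $i=\tau(j)$, the definition of $e_i$ gives $g\,x_j(b)=x_i(a)\,g'$, where
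$$g'=e_i^{1/c}g,\qquad c=1+\frac b{\varepsilon_i(g)}=1+\frac a{\varphi_i(g')},\qquad a=\frac{b\,\varphi_i(g)}{b+\varepsilon_i(g)}.\tag{1}$$
Iterating, each word $\mathbf j$ gives a birational *exchange map*
$$(g,b)\mapsto(a,g'),\qquad g\,x_{\mathbf j}(b)=x_{\tau\mathbf j}(a)\,g'.\tag{2}$$

**An anti-involution.** Let $\varsigma=(-1)^{\text{Coxeter number}}$ and
$$g^\iota(t)=\rho^\vee(-1)\,g(\varsigma t)^{-1}\rho^\vee(-1).$$
This fixes $x_i(a)$ and $y_i(a)$ for all $i\in\hat I$. Write $\omega_{i^*}=-w_0\omega_i$. Then $\sigma_{i^*}=\varsigma\sigma_i$: this is clear in type $A_{2n}$, and in all other types $\varsigma=1$ and $*$ fixes a node.

It follows that $h_{\mathbf k}^\iota=w_0(h_{\mathbf k^*})$. So $\iota$ maps $X_{\mathbf k}(L)$ to $X_{\mathbf k^*}(L)$. It interchanges row parameters at $\eta$ with reversed column parameters at $\eta^\iota$, and exchange maps with inverse exchange maps.

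**Polynomial matrices.** Let $V_i$ be the $i$-th fundamental representation, with highest vector $v_i$ and corresponding coordinate functional $v_i^*$. The group $\widehat{\mathcal U}$ lifts canonically to $\tilde G(\mathbb C[[t]])$. For $g\in\mathcal Uh\,\mathcal U$ put
$$g^{(i)}=\omega_i(h)^{-1}\,g|_{V_i}.$$
This is polynomial in $t$, since $h^{(i)}$ acts on the weight $\omega_i-\sum n_l\alpha_l$ by $\prod_lP_l(\sigma_lt)^{n_l}$. For $\eta=h$, Lemma 1 gives
$$g^{(i)}v_i=uv_i\ \text{ in a column chart},\qquad v_i^*g^{(i)}=v_i^*u\ \text{ in a row chart}.\tag{3}$$

### A criterion for positivity

Let $F$ be the field of rational functions over $\mathbb C$ in countably many indeterminates. Let $\mathbb S\subset F$ consist of the ratios of nonzero polynomials with nonnegative real coefficients, and put $\mathbb S_0=\mathbb S\cup\{0\}$. An indeterminate is *fresh* if it does not occur in the data already chosen. An $F$-point of a complex variety is *generic* if it lies on no proper complex subvariety. We repeatedly use the following fact.

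> The lowest coefficient of an element of $\mathbb S$, expanded in an indeterminate $\epsilon$ or in $1/\epsilon$, lies in $\mathbb S$. In particular, finite limits lie in $\mathbb S_0$.

Call a generic $g\in X_{\mathbf k}(F)$ *right-positive* if, for every word $\mathbf j$ and fresh $b$, the parameters $a$ in (2) lie in $\mathbb S$. Concatenating words shows that $g'$ is then right-positive too.

**Lemma 2.** The column parameters of a right-positive point lie in $\mathbb S$, for every $\eta$ and every reduced word.

*Proof.* Let $\mathbf i$ be reduced for $\tau t^\nu$. Apply (2) to $\tau^{-1}\mathbf i$ with parameters $b/\epsilon$, obtaining $a_\epsilon\in\mathbb S^\ell$. The principal one-parameter torus contracts a Schubert cell to its fixed point. So, as $\epsilon\to0$,
$$x_{\mathbf i}(a_\epsilon)\mathcal B_-=q\,x_{\mathbf i}(b/\epsilon)\mathcal B_-\longrightarrow q\tau t^\nu\mathcal B_-=gt^\nu\mathcal B_-.$$
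By Lemma 1 and the open embedding in its proof, $a_\epsilon$ tends to the column parameters of $g$. These are nonzero, so they lie in $\mathbb S$. ∎

Sections 4–6 produce right-positive points.

## 4. Positive pairs of polynomials

Let $\mathrm{St}\subset F(t)$ be the smallest set that contains $0$ and is closed under $f\mapsto1/(c+tf)$ for $c\in\mathbb S$. Its nonzero elements are the Stieltjes fractions
$$f=c_0/(1+c_1t/(1+\cdots/(1+c_st))),\qquad c_j\in\mathbb S.$$
Write $f=\sum_n(-t)^nm_n$ and $D_p^{(n)}=\det(m_{n+a+b})_{0\le a,b<p}$. We use these classical facts [W, PSZ].

* Every minor of $(m_{a+b})$ is a polynomial in the $c_j$ with nonnegative coefficients.
* We have $f=\kappa_0+\sum_{k=1}^d\kappa_k/(1+\zeta_kt)$, with distinct nonzero $\zeta_k\in\bar F$ and nonzero *masses* $\kappa_1,\dots,\kappa_d$. Here $s=2d-1$ if $\kappa_0=0$, and $s=2d$ otherwise. (Simplicity of the poles follows from the real case by specialization.)
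* A function of this partial-fraction form lies in $\mathrm{St}$ if and only if the first $s+1$ terms of $D_1^{(0)},D_1^{(1)},D_2^{(0)},D_2^{(1)},\dots$ lie in $\mathbb S$. These terms and the $c_j$ are Laurent monomials in each other.

Call a pair $(Q,R)$ in $F[t]$ *positive* if $Q(0)\in\mathbb S$, the polynomials are coprime, and $R/Q$ minus its polynomial part lies in $\mathrm{St}$. This depends only on $R$ modulo $Q$.

Let $\mathrm{Pf}$ be the set of polynomials $c\prod_k(1+\zeta_kt)\in F[t]$ such that $c\in\mathbb S$ and all Schur functions $s_\nu(\zeta)$ lie in $\mathbb S_0$. For example, $1+Lt\in\mathrm{Pf}$ if $L\in\mathbb S$. If $H,H'\in\mathrm{Pf}$, then $H(t)$ and $H'(-t)$ are coprime, because the dual Cauchy identity gives $\prod(\zeta_k+\zeta_l')\in\mathbb S$.

**Lemma 3.**

**(a)** If $(Q,R)$ is positive, then $Q\in\mathrm{Pf}$.

**(b)** Let $(Q,R)$ be positive and $H\in\mathrm{Pf}$. Then $(Q,R')$ is positive if $R'\equiv R^{-1}$ or $R'\equiv H(-t)^{\pm1}R$ modulo $Q$.

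**(c)** For nonzero $Q,R$ the following are equivalent:

* $(Q,R)$ is positive and $(R/Q)(\infty)\in\mathbb S_0$;
* $(R,-Q)$ is positive, $Q(0)\in\mathbb S$, and $(Q/(tR))(\infty)\in\mathbb S_0$.

**(d)** Suppose $(Q,R)$ is positive, $Q(0)=1$, and the pair has a finite limit $(\bar Q,\bar R)$ at $\epsilon=0$. Then $\bar Q\in\mathrm{Pf}$. If $\bar Q$ and $\bar R$ are coprime, the limit pair is positive.

*Proof.* (a) The bialternant formula expresses $s_\nu(\zeta)$ as a $d\times d$ Hankel minor divided by $D_d^{(0)}$.

(b) When $\kappa_0=0$,
$$D_p^{(n)}=\sum_{|A|=p}\ \prod_{k\in A}\kappa_k\zeta_k^n\prod_{\substack{k<l\\k,l\in A}}(\zeta_k-\zeta_l)^2.\tag{4}$$
Call the masses positive if $D_p^{(0)},D_p^{(1)}\in\mathbb S$ for $p\le d$. The identity
$$D_p^{(0)}D_p^{(2)}=D_{p+1}^{(0)}D_{p-1}^{(2)}+(D_p^{(1)})^2\tag{5}$$
shows that $\kappa_k\mapsto\zeta_k\kappa_k$ preserves positivity.

Define dual masses by $\kappa_k^*=1/\big(\kappa_k\zeta_k\prod_{l\ne k}(\zeta_k-\zeta_l)^2\big)$. Taking complements in (4) gives
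$$D_p^{(n)}(\kappa^*)=D_{d-p}^{(1-n)}(\kappa)/D_d^{(1-n)}(\kappa)\qquad(n=0,1).$$
So duality preserves positivity. Conjugation by duality inverts multipliers. Hence multiplication by every integer power of $\zeta_k$ preserves positivity. The masses for $R^{-1}$ are $\zeta_k^{2d-1}\kappa_k^*$, which settles that case.

Let $H=c\prod_{l=1}^{d'}(1+\zeta_l't)$. Multiplying $R$ by $H(-t)$ multiplies $\kappa_k$ by $c\zeta_k^{-d'}\prod_l(\zeta_k+\zeta_l')$. The last product multiplies the Hankel matrix on the right by the matrix $(e_{d'+b-a}(\zeta'))_{a,b}$ of elementary symmetric functions. The minors of that matrix are skew Schur functions, so they lie in $\mathbb S_0$. By Cauchy–Binet, each new $D_p^{(n)}$ is a sum of elements of $\mathbb S_0$, one of which is $D_p^{(n)}e_{d'}(\zeta')^p\ne0$. Duality then handles $H(-t)^{-1}$.

(c) First, $f\in\mathrm{St}$ if and only if $\kappa_0\in\mathbb S_0$ and the masses are positive. Adding $\kappa_0$ fixes $D_p^{(n)}$ for $n\geq1$ and adds $\kappa_0D_{p-1}^{(2)}$ to $D_p^{(0)}$, which proves "if". For "only if", (5) shows that the masses $\zeta_k\kappa_k$ are positive, and $\kappa_0=D_{d+1}^{(0)}/D_d^{(2)}$.

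So the first condition says that $Q,R$ are coprime, $Q(0)\in\mathbb S$, and $R/Q\in\mathrm{St}$. The last statement means $Q/R=c+tf_1$ with $c\in\mathbb S$ and $f_1\in\mathrm{St}$. The masses of $f_1$ are those of $-Q/R$ multiplied by the corresponding $\zeta_k$, and $f_1(\infty)=(Q/(tR))(\infty)$. This gives the equivalence.

(d) The first claim is clear. Next, $\mathrm{St}$ is closed under finite coefficientwise limits. If $m_0\to0$, then $m_n\in\mathbb S_0$ and $m_0m_{2n}-m_n^2\in\mathbb S_0$ force every $m_n\to0$. Otherwise pass to $(1/f-1/m_0)/t$ and induct on the length of the fraction.

Now expand $R/Q=\sum(-t)^nm_n$. For large $s$, the series $\sum(-t)^nm_{n+s}$ is a proper fraction with masses $\zeta_k^s\kappa_k$. So it and its limit lie in $\mathrm{St}$. The limit has the same poles as $\bar R/\bar Q$, with the same orders. Dividing its masses by $\bar\zeta_k^s$ gives those of $\bar R/\bar Q$, which are therefore positive. ∎

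## 5. Flags and good loops

A *polynomial flag* is a tuple $\xi_j\in V_j^*\otimes F[t]$, $j\in I$, satisfying the equations of the closure of $\{(v_j^*x)_j:x\in\tilde G\}$. Put
$$Q_j^w(t)=\xi_j(\sigma_jt)(\bar wv_j),\qquad R_j^w(t)=\xi_j(\sigma_jt)(\bar w\bar s_jv_j).$$
Say that $\xi$ has *sign $\pm$ at $w$* if all the pairs $(Q_j^w,\pm R_j^w)$ are positive.

**Lemma 4 (crossing a wall).** Let $ws_i>w$, and suppose $Q=Q_i^w$ and $R=R_i^w$ are nonzero.

1. Sign $+$ at $w$ and $(R/Q)(\infty)\in\mathbb S_0$ imply sign $+$ at $ws_i$.
2. Sign $+$ at $ws_i$, $Q(0)\in\mathbb S$ and $(Q/(tR))(\infty)\in\mathbb S_0$ imply sign $+$ at $w$.
3. Sign $-$ at $w$, $R(0)\in\mathbb S$ and $\deg R\le\deg Q$ imply sign $-$ at $ws_i$.

*Proof.* We have $(Q_i^{ws_i},R_i^{ws_i})=(R,-Q)$. So node $i$ is handled by Lemma 3(c), with $Q$ and $R$ interchanged in case 3. In every case $Q,R\in\mathrm{Pf}$ by Lemma 3(a).

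For $j\ne i$, put $e=-a_{ij}$. Then $Q_j^{ws_i}=Q_j^w$, and we claim
$$R_j^{ws_i}(t)\,Q(-t)^e\equiv R_j^w(t)\,R(-t)^e\pmod{Q_j^w}.\tag{6}$$
Given this, Lemma 3(b) finishes the proof.

To prove (6), consider the function on $\tilde G$
$$\Phi(x)=(v_j^*x\bar s_i\bar s_jv_j)(v_i^*xv_i)^e-(v_j^*x\bar s_jv_j)(v_i^*x\bar s_iv_i)^e .$$
The divisor of $v_j^*xv_j$ is the reduced closure of $B_-\bar s_jN$. At $x=\bar s_jx_i(c)n$ with $n\in N\cap\bar s_iN\bar s_i^{-1}$, the four matrix coefficients are $-c^e$, $1$, $-1$ and $c$. So $\Phi$ vanishes on this divisor. The quotient $\Phi/(v_j^*xv_j)$ is regular and left $N_-$-invariant, hence a polynomial in the $v_l^*x$. Substituting $\xi\bar w$ gives (6), because $\sigma_i=-\sigma_j$ whenever $e\ne0$. ∎

Now let $L_j\in\mathbb S$. Consider $F$-points $g$ of $\mathcal Uh\,\mathcal U$ and their translates $\bar w^{-1}g\bar w'$, with $g^{(i)}$ translated accordingly. Define $Q_i,R_i,C_i$ by evaluating
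$$v_i^*g^{(i)}v_i,\qquad v_i^*g^{(i)}\bar s_iv_i,\qquad v_i^*\bar s_i^{-1}g^{(i)}v_i$$
at $\sigma_it$. The rows $v_i^*g^{(i)}$ form a polynomial flag. So do the transposed columns $g^{(i)}v_i$. Call $g$ *good* if all the pairs $(Q_i,R_i)$ are positive, that is, if its rows have sign $+$ at $1$.

**Lemma 5.** A loop $g$ is good if and only if all $(Q_i,-C_i)$ are positive, that is, its columns have sign $-$ at $1$. A finite limit of good loops with fixed $L$ and $Q_i(0)=1$ is good.

*Proof.* The generalized minors on $\tilde G$ satisfy [FZ, Theorem 1.17]
$$\Delta_{\omega_i,\omega_i}\Delta_{s_i\omega_i,s_i\omega_i}-\Delta_{\omega_i,s_i\omega_i}\Delta_{s_i\omega_i,\omega_i}=\prod_{j\ne i}\Delta_{\omega_j,\omega_j}^{-a_{ji}}.$$
Our normalization multiplies the right side by $\alpha_i(h)^{-1}$. Hence
$$-R_iC_i\equiv P_i(t)\prod_{j\ne i}Q_j(-t)^{-a_{ji}}\pmod{Q_i}.\tag{7}$$
The equivalence follows from Lemma 3(a) and (b).

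In a limit, all $Q_j$ remain in $\mathrm{Pf}$, so the right side of (7) is coprime to $Q_i$. Then $R_i$ is coprime to $Q_i$, and Lemma 3(d) applies. ∎

## 6. The case $\tau=1$

In this section $\lambda=\sum d_i\alpha_i^\vee$ lies in the coroot lattice. For $g\in X_{\mathbf k}$, the matrix $g^{(i)}$ is a scalar series in $1/t$ times a lift of $g\in\mathcal B_-$ to $\tilde G$. Taking determinants shows that $g^{(i)}$ has degree $d_i$, with invertible lower triangular leading coefficient.

We need three standard results.

**(F1)** For generic $n\in N(F)$, the Lusztig parameters of $n$ lie in $\mathbb S$ if and only if all $\Delta_{\omega_i,w\omega_i}(n)$ do. In that case all $\Delta_{w\omega_i,w_0\omega_i}(n)$ lie in $\mathbb S$. The property is preserved under multiplication by $x_k(b)$ for $k\in I$ and $b\in\mathbb S$. This is the subtraction-free form of the Chamber Ansatz and of positivity of minors [BZ1, BZ2].

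**(F2)** On $\tilde G$ we have $\Delta_{\gamma,\delta}(x)=\Delta_{-\delta,-\gamma}(x^\iota)$ [BZ2, §4].

**(F3)** The space of degree $\lambda$ maps $\mathbb P^1\to B_-\backslash G$ sending $\infty$ to $B_-$ is irreducible of dimension $2\sum d_i$. The fractions $R_i/Q_i$, with $\deg R_i<\deg Q_i=d_i$, are birational coordinates on it [FKMM; BDF, §2.2].

**Proposition 6.** Let $g\in X_{\mathbf k}(F)$ be generic and good. Then $g^\iota$ is good. If $k\in\hat I$, $b$ is fresh and $gx_k(b)=x_k(a)g'$, then $g'$ is good.

*Proof.* **Step 1: the involution and $k\ne0$.** Let $n=1$, or $n=x_k(b)$ with $k\in I$. Put
$$n_\epsilon=n\,x_{\mathbf i_0}(\epsilon c),\qquad\tilde g=gn_\epsilon,$$
where $\mathbf i_0$ is reduced for $w_0$ and $\epsilon,c$ are fresh.

The row flag $\xi$ of $\tilde g$ has sign $+$ at $1$, since right multiplication by $N$ only adds multiples of $Q_i$ to $R_i$. The leading coefficient of $\xi_i$ is proportional to $v_i^*n_\epsilon$. By (F1), every $Q_i^w$ has degree $d_i$, and $(R_i^w/Q_i^w)(\infty)\in\mathbb S$ when $ws_i>w$. Lemma 4(1) gives:
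$$\xi\text{ has sign }+\text{ at every }w\in W.\tag{8}$$
In particular, all $\Delta_{\omega_i,w\omega_i}(\tilde g(0))$ lie in $\mathbb S$. By (F1), so do all $\Delta_{w\omega_i,w_0\omega_i}(\tilde g(0))$.

By (8), $\tilde g\bar w_0$ is good. So its columns have sign $-$ at $1$. For this column flag, every $Q_i^w$ has constant term in $\mathbb S$, as just shown. It also has degree $d_i$, because the flag $g(\infty)n_\epsilon\bar w_0B$ is generic. Lemma 4(3) therefore gives sign $-$ at $w_0$. By Lemma 5, $\bar w_0^{-1}\tilde g\bar w_0$ is good, and so is its limit $\bar w_0^{-1}gn\bar w_0$.

Write $gn=n'g'$ with $n'\in N$, where $g'=g$ if $n=1$. Left multiplication by $\bar w_0^{-1}n'\bar w_0\in N_-$ does not change rows. So $\bar w_0^{-1}g'\bar w_0$ is good. By (F2) and $\sigma_{i^*}=\varsigma\sigma_i$,
$$(Q_i,R_i)(\bar w_0^{-1}g'\bar w_0)=(Q_{i^*},-C_{i^*})(g'^{\,\iota}).$$
Hence $g'^{\,\iota}$ is good. The case $n=1$ shows that $\iota$ preserves generic good points. Applying this to $g'^{\,\iota}$ shows that $g'$ is good.

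**Step 2: $k=0$.** Take $n=1$ above, and let $\xi'=\xi\,x_0(b)$. Write $Q',R'$ for its polynomials. Since $\xi'(0)=\xi(0)$, all $Q_i'^{\,w}(0)$ lie in $\mathbb S$. We have
$$x_0(b)\,\bar r\bar s_o=\bar r\bar s_o\,x_o(-\sigma_obt),$$
so (8) shows that $\xi'$ has sign $+$ at $rs_o$. We descend along $rs_o>r_J>\dots>r_0=1$ using Lemma 4(2).

At the first wall, $Q_o'^{\,r}=Q_o^r+btR_o^r$ and $R_o'^{\,r}=R_o^r$. The required value at infinity is $b\in\mathbb S$.

For the other walls, write $\beta_p^\vee=\sum_lm_{p,l}\alpha_l^\vee$. We claim:
$$Q_l'^{\,r_p}\text{ has the same leading term as }(bt)^{m_{p,l}}\,Q_l^{s_\theta r_p}.\tag{9}$$
For $i=j_p$ we have $m_{p-1,i}=m_{p,i}+1$. So (8) and (9) give
$$\big(Q_i'^{\,r_{p-1}}/(t\,Q_i'^{\,r_p})\big)(\infty)\in\mathbb S,$$
which is the condition required at the wall $r_p>r_{p-1}$.

To prove (9), put $\delta_p=\prod_l\alpha_l^\vee(\sigma_l)^{m_{p,l}}\in\tilde G$. For $j=j_p$, the alternation of signs and $a_{jj}=2$ give
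$$\alpha_j(\delta_p)=(-\sigma_j)^{\langle\beta_p^\vee,\alpha_j\rangle}=-\sigma_j .$$
Since $\bar s_j^{-1}=\bar s_j\alpha_j^\vee(-1)$, it follows that $\delta_p\bar s_j^{-1}=\bar s_j\delta_{p-1}$.

The vector $\bar r^{-1}\bar r_pv_l$ is a highest vector of weight $m_{p,l}$ for the $o$-th $SL_2$, and $\delta_J=\alpha_o^\vee(\sigma_o)$. So the top term in $t$ of $x_0(b)\bar r_pv_l$ is
$$(bt)^{m_{p,l}}\,\bar r\bar s_o\,\delta_J\,\bar s_{j_J}^{-1}\cdots\bar s_{j_{p+1}}^{-1}v_l=(bt)^{m_{p,l}}\,\overline{s_\theta r_p}\,\delta_pv_l=(\sigma_lbt)^{m_{p,l}}\,\overline{s_\theta r_p}\,v_l .$$
Since $\deg\xi_l=\deg Q_l^{s_\theta r_p}=d_l$, this proves (9).

Thus $gn_\epsilon x_0(b)$ is good, and so is its limit $gx_0(b)=x_0(a)g'$. As $x_0(a)\in N_-[t]$, the loop $g'$ has the same rows and is good. ∎

**Proposition 7.** Generic good points are right-positive.

*Proof.* By (1) and Proposition 6, it suffices to show that $\varepsilon_k(g),\varphi_k(g)\in\mathbb S$ for generic good $g$.

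Let $g'=e_k^{1/c}g$ with $c=1+b/\varepsilon_k(g)$. Passing from $g$ to $g'$ multiplies the leading coefficient of $Q_i$ by $c^{-\langle\alpha_k^\vee,\omega_i\rangle}$. Both points are good, so these powers of $c$ lie in $\mathbb S$. Coroots are primitive in the coroot lattice, so the exponents have greatest common divisor $1$. Hence $c\in\mathbb S$.

Taking the top coefficient in $b$ gives $\varepsilon_k(g)\in\mathbb S$. Finally, $\varphi_k(g)=\varepsilon_k(g^\iota)\in\mathbb S$. ∎

**Proposition 8.** A point whose $L_j$ and whose row parameters $b$ at $h$ are distinct indeterminates is good.

*Proof.* Fix $L$. By (3), $g\mapsto B_-g$ maps the row chart into the space in (F3). It is injective there: if $B_-u=B_-u'$, then $u'u^{-1}\in N_-[t]\cap\mathcal U$, and so $\mathcal Uhu=\mathcal Uhu'$. Both spaces have dimension $2\sum d_i$. Therefore the $R_i/Q_i$ are birational coordinates on $X_{\mathbf k}(L)$. Taking their Stieltjes coefficients to be fresh gives a generic good point $g_0$.

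The point $g_\epsilon=\rho^\vee(\epsilon)g_0\rho^\vee(\epsilon)^{-1}$ is generic and good, since each $R_i$ is just multiplied by $\epsilon$. Lemma 1(1) gives $\mathcal Ug_0=\mathcal Uhn$ with $n\in N[t]$. Hence $\mathcal Ug_\epsilon\to\mathcal Uh$ as $\epsilon\to0$.

Write $g_\epsilon x_{\mathbf i}(b)=x_{\mathbf i}(a)g_\epsilon'$. By Proposition 6, $g_\epsilon'$ is good. Its coset tends to $\mathcal Uhx_{\mathbf i}(b)$, which lies in the big cell. So $g_\epsilon'$ tends to the point with row parameters $b$, and Lemma 5 applies. ∎

## 7. Proof of (A)

Now let $\tau$ be arbitrary.

**Proposition 9.** A point $g\in X_{\mathbf k}(F)$ whose $L_j$ and whose row parameters at $h$ are distinct indeterminates is right-positive.

*Proof.* Choose a dominant $\mu$ with $\lambda+\mu$ in the coroot lattice, and a reduced word $\mathbf j$ for $\tau^{-1}t^\mu$. With $b$ fresh, write
$$\tilde g=g\,x_{\mathbf j}(b)=x_{\tau\mathbf j}(a)\,g',\qquad g=n_-hu,\qquad g'=u'hn,$$
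using a row chart for $g$ and a column chart for $g'$.

Let $X^+$ be a crystal of our family with coweight $\lambda+\mu$ and fresh spectral parameters. Section 6 applies to $X^+$. Both factorizations
$$t^{\lambda+\mu}=(t^\lambda\tau)(\tau^{-1}t^\mu)=(t^\mu\tau^{-1})(\tau t^\lambda)$$
are length-additive. So $u\,x_{\mathbf j}(b)$ defines a point $g_1$ of a row chart of $X^+$, and $x_{\tau\mathbf j}(a)u'$ defines a point $g_2$ of a column chart. The point $g_2$ is generic because (2) is birational.

By Proposition 8, $g_1$ is good. By (3), $\tilde g$ has the rows of $g_1$ and the columns of $g_2$. So $\tilde g$ is good, and two applications of Lemma 5 show that $g_2$ is good. By Proposition 7 and Lemma 2, the column parameters of $g_2$ lie in $\mathbb S$. These include $a$.

Every reduced word for $t^{2\rho^\vee}$ contains all letters of $\hat I$, since proper parabolic subgroups are finite. So any given word is a subword of a suitable $\mathbf j$. Set the unwanted $b_p$ to zero. By (1), the remaining $a_p$ specialize to the nonzero exchange parameters of that subword. These therefore lie in $\mathbb S$. ∎

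By Proposition 9 and Lemma 2, we obtain:

> $(\dagger)$ Every exchange map, including the identity for the empty word, is positive from any row chart at $h$ to any column chart at any $\eta$.

Apply $(\dagger)$ to $\mathbf k^*$ with $\eta=w_0(h_{\mathbf k^*})$, and transport it by $\iota$. This shows that inverse exchange maps on $X_{\mathbf k}$ are positive from any column chart at $w_0(h)$ to any row chart at $h$. So all these charts are bipositively equivalent, and **all exchange maps are bipositive** in the coordinates of the theorem.

In particular, $b\varphi_i/(b+\varepsilon_i)$ is positive. Its extreme coefficients in $b$ are $\varphi_i$ and $\varphi_i/\varepsilon_i$, so $\varphi_i$ and $\varepsilon_i$ are positive. Substitute $b=x\varepsilon_i$ in (1), and $a=x\varphi_i$ in its inverse. This shows that $e_i^{1/(1+x)}$ and $e_i^{1+x}$ are positive in $(x,g)$. Hence
$$e_i^c=e_i^{1+c}\circ e_i^{1/(1+c^{-1})}$$
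is positive.

By Lemma 1, $\chi_i(g)$ for $i\ne0$ is the sum of the row parameters at $h$ with letter $i$. Likewise, $\chi_0(g)$ is the sum of the column parameters at $h$ with letter $0$. A reduced word for $t^\lambda\tau$ starts with a nonzero letter, so the total sum is nonempty. By $(\dagger)$, $\chi$ is positive. The decoration identity holds because $\chi$ is a character. This proves (A).

We also need that conjugation by any $\tau'\in\Omega$ is bipositive. It preserves $X_{\mathbf k}(L)$ and sends column charts at $\eta$ to column charts at $\tau'\eta\tau'^{-1}$. Choose $\eta$ so that the latter element is $w_0(h)$. Then $(\dagger)$ shows that the conjugation is positive. The same applies to $\tau'^{-1}$.

## 8. Proofs of (B), (C) and (D)

**(B).** It suffices to treat $X_{\mathbf k_1}\times X_{\mathbf k_2}$. We have $g_1*g_2=g_1\cdot\tau_1^{-1}g_2\tau_1$. By the last paragraph, it is enough to prove bipositivity for the ordinary product.

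Write $g_1=n_1h_1u_1$ in a row chart. Apply an inverse exchange map to get $u_1g_2=g_2'u_1'$. Write $g_2'=n_2h_2u_2$ in a row chart. Then
$$g_1g_2=\big(n_1\cdot h_1n_2h_1^{-1}\big)\,h_1h_2\;u_2u_1'.$$
The bracket lies in $\mathcal U$, because $n_2\in N_-[t]\cap\mathcal U$ and each $\alpha_i(h_1)^{-1}$ is a polynomial. Also $g_1g_2\in\mathcal B_-\tau_1\tau_2$. The word of $u_2u_1'$ is reduced for
$$(t^{\lambda_2}\tau_2)(\tau_2^{-1}t^{\lambda_1}\tau_1\tau_2)=t^{\lambda_1+\lambda_2}\tau_1\tau_2 .$$
So, in row coordinates, multiplication *is* the inverse exchange map $(u_1,g_2)\mapsto(g_2',u_1')$. It is therefore bipositive, and it is birational for each fixed $L$.

Taking Levi components is multiplicative on $\mathcal B_-$. A $2\times2$ computation then gives
$$\varepsilon_i(g_1*g_2)=\frac{\varepsilon_i(g_1)\varepsilon_i(g_2)}{\varepsilon_i(g_1)+\varphi_i(g_2)},\qquad \varphi_i(g_1*g_2)=\frac{\varphi_i(g_1)\varphi_i(g_2)}{\varepsilon_i(g_1)+\varphi_i(g_2)},$$
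$$e_i^c(g_1*g_2)=e_i^{c^+}g_1*e_i^{c/c^+}g_2,\qquad c^+=\frac{c\varphi_i(g_2)+\varepsilon_i(g_1)}{\varphi_i(g_2)+\varepsilon_i(g_1)} .$$
These formulas define the product crystal, so (B) follows.

**(C).** By definition $X_{(k,l)}(L,M)=X_{(l,k)}(M,L)$, with the same crystal structure and the same row parameters. So (B) gives a bipositive crystal isomorphism $R(g_1,g_2)=(g_2',g_1')$, characterized by
$$g_1*g_2=g_2'*g_1'.$$
Generic uniqueness of factorizations into two and three factors gives the inversion and Yang–Baxter relations.

For uniqueness, let $\psi$ be a birational crystal automorphism of $X_{\mathbf k}(L)$, regarded as a birational map of $Y$. On $Y$, left multiplication by $x_i(a)$ equals $e_i^{1+a/\varphi_i}$. So $\psi$ commutes with every $x_i(a)$, and hence with $K$. Since $Y$ is homogeneous, $\psi$ is defined everywhere.

The torus-fixed points of an affine Grassmannian orbit form one Weyl group orbit, and exactly one of them is $B$-fixed. So $h\mathcal U$ is the only point of $Y$ fixed by $B^m\subset K$. Thus $\psi$ fixes this point, and by homogeneity $\psi$ is the identity.

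**(D).** The R-matrices preserve $g=g_1*\dots*g_m$ and $h$, and they permute the pairs $(k_j,L_j)$. So they fix the row parameters $a$. The description of the free generators follows from the fundamental theorem of symmetric functions.

The rational loop $g$ determines its singular points $z_j$ and their types $k_j$. So the fibres of $X_{\mathbf k}\to Z_\lambda$ are exactly the $S_{\mathbf k}$-orbits. The crystal formulas depend only on $g$. Hence $Z_\lambda$ is the quotient crystal.

Finally, $G$ acts faithfully on $\mathbb P(V_i)$, so $g^{(i)}$ determines $g$. Its coefficients are thus invariants that separate generic orbits. In characteristic zero, such invariants generate the invariant field. ∎
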